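\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]

\def\bc{\boldsymbol{c}}
\def\be{\boldsymbol{e}}
\def\bi{\boldsymbol{i}}
\def\bl{\boldsymbol{l}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bmu{\boldsymbol{\mu}}
\def\bnu{\boldsymbol{\nu}}
\def\btheta{\boldsymbol{\theta}}
\def\bzero{\mathbf{0}}
\def\bone{\mathbf{1}}
\def\calD{\mathcal{D}}
\DeclareMathOperator{\cp}{cp}

\title{Decay rates of the occupation measures in a multidimensional
Markov modulated random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

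\begin{document}
\maketitle

\begin{abstract}
Let a skip-free random walk on $\mathbb{Z}^d$ be modulated by a countable
Markov chain and killed when it leaves the nonnegative orthant. Using
matrix analytic methods, Ozawa determined the decay rate of its
occupation measures in every direction, together with the convergence
domain of their moment generating functions. We give a short elementary
proof of both results. The direction is written as a positive combination
of the displacements made during loops of the background chain. Running
through these loops gives the lower bound, and the Hahn--Banach theorem
gives an exponential tilt for which the upper bound matches it. Only the
irreducibility of the killed walk is used. The proof also gives the
correct formula in a degenerate case where the original one needs
amending.

\smallskip
{\it Keywords}: Markov modulated random walk, occupation measure, Green
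function, decay rate, convergence parameter, convex duality
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge1$, let $S_0$ be a finite or countable set, and let $A_{\bi}$,
$\bi\in\{-1,0,1\}^d$, be nonnegative $S_0\times S_0$ matrices whose sum is
stochastic. The associated skip-free Markov modulated random walk (MMRW)
is the Markov chain $\{\bY_n\}=\{(\bX_n,J_n)\}$ on
$\mathbb{S}=\mathbb{Z}^d\times S_0$ that jumps from $(\bx,j)$ to
$(\bx+\bi,j')$ with probability $[A_{\bi}]_{j,j'}$. Write $P$ for its
transition matrix and $P_+$ for the restriction of $P$ to
$\mathbb{S}_+=\mathbb{Z}_+^d\times S_0$, where
$\mathbb{Z}_+=\{0,1,2,\dots\}$. The occupation measures are the rows of
the matrix with entries
\[
\tilde q_{\by,\by'}=\sum_{n=0}^\infty[P_+^n]_{\by,\by'},
\qquad \by,\by'\in\mathbb{S}_+ .
\]
Thus $\tilde q_{\by,\by'}$ is the mean time that the walk started at $\by$
spends at $\by'$ before its first exit from $\mathbb{S}_+$. For
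$\bx\in\mathbb{Z}_+^d$ and $\btheta\in\mathbb{R}^d$, define the matrices
$A_*(\btheta)$ and $\Phi_{\bx}(\btheta)$ by
\[
A_*(\btheta)=\sum_{\bi\in\{-1,0,1\}^d}e^{\langle\bi,\btheta\rangle}A_{\bi},
\qquad
[\Phi_{\bx}(\btheta)]_{j,j'}=\sum_{\bx'\in\mathbb{Z}_+^d}
e^{\langle\bx',\btheta\rangle}\,\tilde q_{(\bx,j),(\bx',j')},
\]
and let $\calD_{\bx}$ be the interior of the set of $\btheta$ at which all
entries of $\Phi_{\bx}(\btheta)$ are finite. With $\cp$ denoting the
convergence parameter, put
\begin{align*}
\Gamma&=\{\btheta;\ \cp(A_*(\btheta))>1\}, &
\calD&=\{\btheta;\ \btheta<\btheta'\text{ for some }\btheta'\in\Gamma\},\\
\Gamma_1&=\{\btheta;\ \cp(A_*(\btheta))\ge1\}, &
\calD_1&=\{\btheta;\ \btheta<\btheta'\text{ for some }\btheta'\in\Gamma_1\}.
\end{align*}

The main theorem of Ozawa \cite{Ozawa21} (Theorem 5.1 with Corollary 5.1;
we refer to the arXiv version throughout) states that, for every nonzero
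$\bc\in\mathbb{Z}_+^d$,
\begin{equation}\label{eq:ozawa}
\lim_{k\to\infty}\frac1k\log\tilde q_{(\bx,j),(k\bc+\bl,j')}
=-\sup_{\btheta\in\Gamma}\langle\bc,\btheta\rangle,
\end{equation}
where $j,j'\in S_0$ and each of $\bx,\bl\in\mathbb{Z}_+^d$ has a zero
coordinate. Theorem 5.2 there deduces that $\calD_{\bx}=\calD$. The
assumptions are that $P_+$ is irreducible, that the rows and columns of
$A_*(\bzero)$ have finite supports, and that some coordinate of the mean
drift is negative. The closure of $\Gamma$ is also identified with
$\Gamma_1$, which presupposes $\Gamma\ne\emptyset$. The proof develops
rate matrices and a Wiener--Hopf factorization for countably many phases.
It then builds a quasi-birth-and-death (QBD) process for each positive
$\bc$, and treats directions with a zero coordinate by a further
reduction. The result is used in later work on QBD processes, e.g.,
\cite{Ozawa23}.

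We know of no other proof in this generality. For walks with neither a
background process nor killing, exact asymptotics of the Green function
go back to \cite{Ney66}, and the duality between the decay rate and a
level set of the moment generating function is studied in
\cite{Borovkov96}. Exact asymptotics with finitely many background states
and no boundary are given in \cite{Dussaule20,Ballu24}. For walks killed
outside the orthant but without a background process, logarithmic
asymptotics are derived in \cite{Ignatiouk09} from a sample path large
deviation principle.

Our aim is a direct proof. Assuming only that $P_+$ is irreducible, we
show that
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac1k\log\tilde q_{\by,(\bx_k,j)}
=-\max_{\btheta\in\Gamma_1}\langle\bc,\btheta\rangle
\end{equation}
whenever $\bx_k\in\mathbb{Z}_+^d$ and $\bx_k/k\to\bc\in\mathbb{R}_+^d$, and
that $\calD_{\bx}=\calD_1$. If $\Gamma\ne\emptyset$, then $\Gamma_1$ and
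$\calD_1$ may be replaced with $\Gamma$ and $\calD$, which gives both
results of \cite{Ozawa21}. The case $\Gamma=\emptyset$ can occur under the
three assumptions above, and then \eqref{eq:ozawa} must be replaced with
\eqref{eq:main}.

The proof of \eqref{eq:main} consists of Lemmas \ref{le:upper},
\ref{le:dual} and \ref{le:lower}, and it treats all directions at once.
Apart from elementary Markov chain theory, it quotes only identity
\eqref{eq:cp} below and the Hahn--Banach theorem in $\mathbb{R}^d$. The
individual devices are known. Subadditivity combined with convex duality
is a classical route to Cram\'er's theorem \cite{Bahadur79,Cerf11}, and
subadditivity is applied to Green functions in \cite{Zerner98}. Our cost
function is a directed analogue of the stable norm of a weighted graph
(see \cite{Babenko06}) and plays the role of the second rate function of
\cite{Borovkov96}. The argument for \eqref{eq:lip} is that of Lemma 3.1 of
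\cite{Ignatiouk09}. What we add is the observation that, applied to loops
at a single background state, these devices dispose of both the boundary
and the infinite background space.

Sect.\ \ref{sec:matrix} recalls two standard facts on nonnegative
matrices. The upper bound is proved in Sect.\ \ref{sec:upper} and the
lower bound in Sect.\ \ref{sec:loops}. In Sect.\ \ref{sec:main} we combine
them and give an example with $\Gamma=\emptyset$. Sect.\
\ref{sec:concluding} is a remark on stationary distributions.

\bigskip
\textit{Notation.}\quad
Inequalities between vectors, strict or not, are meant in every
coordinate. A positive vector has all its entries in $(0,\infty)$. We
write $\be_1,\dots,\be_d$ for the unit vectors and $\bone$ for their sum.
For a nonnegative square matrix $T$, $\cp(T)$ is the supremum of the
$r\ge0$ for which every entry of $\sum_{n\ge0}r^nT^n$ is finite.

\section{Nonnegative matrices and their subinvariant vectors}
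\label{sec:matrix}

In this section, $T$ is an irreducible nonnegative matrix with a countable
index set and bounded row sums. By irreducibility, all entries of
$\sum_n r^nT^n$ have the same radius of convergence (Theorem 6.1 of
\cite{Seneta06}). Hence, for every index $j$,
\begin{equation}\label{eq:cp}
\cp(T)^{-1}=\limsup_{n\to\infty}\,([T^n]_{j,j})^{1/n}.
\end{equation}
The next lemma is classical (cf.\ Chapters 5 and 6 of \cite{Seneta06}); we
include its proof for completeness.

\begin{lemma}\label{le:subinv}
\begin{itemize}
\item[(i)] If $\cp(T)\ge1$, then $\bu T\le\bu$ for some positive row
vector $\bu$.
\item[(ii)] If $\bu$ is positive and $\bu T\le\bu$, then
$\sum_n[T^n]_{i,j}\le(u_j/u_i)\sum_n[T^n]_{i,i}$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $i$. For $0<r<1$, let $\bu^{(r)}$ be the $i$-th row of
$\sum_nr^nT^n$ divided by its $i$-th entry. Then
$r\bu^{(r)}T\le\bu^{(r)}$. By Fatou's lemma,
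$\bu=\liminf_{k\to\infty}\bu^{(1-1/k)}$ satisfies $\bu T\le\bu$, and
$u_i=1$. Thus $u_j\ge[T^n]_{i,j}$ and $u_j[T^n]_{j,i}\le1$ for all $j$ and
$n$, so $0<u_j<\infty$ by irreducibility.

(ii) The matrix $\hat T$ given by $[\hat T]_{j,i}=u_i[T]_{i,j}/u_j$ is
substochastic, and $[\hat T^n]_{j,i}=u_i[T^n]_{i,j}/u_j$. The strong
Markov property at the first visit to $i$ gives
$\sum_n[\hat T^n]_{j,i}\le\sum_n[\hat T^n]_{i,i}$, which is the claim.
\end{proof}

\section{Markov modulated random walks: the upper bound}\label{sec:upper}

The following condition is in force from now on.

\begin{assumption}\label{as:irr}
The matrix $P_+$ is irreducible.
\end{assumption}

Any two states can be translated together into $\mathbb{S}_+$, so $P$ is
irreducible. Hence so is every $A_*(\btheta)$, and its row sums are at
most $e^{\|\btheta\|_1}$. A shortest path of positive probability from
$\by'\in\mathbb{S}_+$ to $\mathbb{S}\setminus\mathbb{S}_+$ does not
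revisit $\by'$, so $\by'$ is transient for $P_+$. Therefore
\begin{equation}\label{eq:finite}
0<\tilde q_{\by,\by'}\le\tilde q_{\by',\by'}<\infty,
\qquad\by,\by'\in\mathbb{S}_+ .
\end{equation}

Fix an arbitrary $j\in S_0$ and put $p_n(\bv)=[P^n]_{(\bzero,j),(\bv,j)}$.
Since the walk is skip free, $p_n(\bv)=0$ unless $\|\bv\|_\infty\le n$,
and
\begin{equation}\label{eq:power}
[A_*(\btheta)^n]_{j,j}
=\sum_{\|\bv\|_\infty\le n}p_n(\bv)\,e^{\langle\bv,\btheta\rangle}.
\end{equation}

\begin{proposition}\label{pr:Gamma}
The set $\Gamma_1$ is convex and contains $\bzero$. If
$\Gamma\ne\emptyset$, then $\Gamma$ is dense in $\Gamma_1$, and hence
$\calD=\calD_1$.
\end{proposition}

\begin{proof}
We have $\bzero\in\Gamma_1$ because $A_*(\bzero)$ is stochastic. Applying
H\"older's inequality to \eqref{eq:power} and using \eqref{eq:cp}, we get
\[
\cp\bigl(A_*((1-s)\btheta+s\btheta')\bigr)
\ge\cp(A_*(\btheta))^{1-s}\,\cp(A_*(\btheta'))^{s},\qquad 0<s<1 .
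\]
So $\Gamma_1$ is convex. If $\btheta\in\Gamma_1$ and $\btheta'\in\Gamma$,
then $(1-s)\btheta+s\btheta'$ lies in $\Gamma$ and tends to $\btheta$ as
$s\downarrow0$.
\end{proof}

\begin{lemma}\label{le:upper}
For $\btheta\in\Gamma_1$ and $\by\in\mathbb{S}_+$, there is a finite
constant $C$ such that
$\tilde q_{\by,(\bx,j)}\le Ce^{-\langle\bx,\btheta\rangle}$ for all
$\bx\in\mathbb{Z}_+^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:subinv}(i), there is a positive $\bu$ with
$\bu A_*(\btheta)\le\bu$. Define a row vector $\bmu$ on $\mathbb{S}_+$ by
$\mu_{(\bx,j')}=e^{-\langle\bx,\btheta\rangle}u_{j'}$. Then
\[
[\bmu P_+]_{(\bx,j')}
\le\sum_{\bi}e^{-\langle\bx-\bi,\btheta\rangle}[\bu A_{\bi}]_{j'}
=e^{-\langle\bx,\btheta\rangle}[\bu A_*(\btheta)]_{j'}
\le\mu_{(\bx,j')} .
\]
Lemma \ref{le:subinv}(ii) for $T=P_+$ gives the claim with
$C=u_j\,\tilde q_{\by,\by}/\mu_{\by}$.
\end{proof}

\section{Loop representations of a direction vector}\label{sec:loops}

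\subsection{The cost of a direction}

We keep $j$ fixed. A pair $(n,\bv)$ with $n\ge1$ and $p_n(\bv)>0$ is
called a \textit{loop} of length $n$ and displacement $\bv$. A
\textit{representation} of $\bc\in\mathbb{R}^d$ is a finite, possibly
empty, list of loops $(n_r,\bv_r)$ and real weights $t_r>0$ such that
$\bc=\sum_rt_r\bv_r$. Define the cost of $\bc$ as
\[
\gamma(\bc)=\inf\Bigl\{-\sum_rt_r\log p_{n_r}(\bv_r)\Bigr\},
\]
where the infimum is over all representations of $\bc$.

\begin{lemma}\label{le:dual}
For every $\bc\in\mathbb{R}^d$, there is a $\btheta^*\in\Gamma_1$ with
$\langle\bc,\btheta^*\rangle=\gamma(\bc)$.
\end{lemma}

\begin{proof}
Since $P$ is irreducible, each $\pm\be_i$ is the displacement of a loop,
so $0\le\gamma<\infty$ on $\mathbb{R}^d$. Representations can be scaled
and merged, so $\gamma$ is positively homogeneous and subadditive. By the
Hahn--Banach theorem, such a function has a linear minorant that agrees
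with it at any prescribed point. Let $\langle\,\cdot\,,\btheta^*\rangle$
be one that agrees with it at $\bc$. For every loop $(n,\bv)$,
\[
\langle\bv,\btheta^*\rangle\le\gamma(\bv)\le-\log p_n(\bv).
\]
At $\btheta=\btheta^*$, every term in \eqref{eq:power} is therefore at
most $1$. Hence $[A_*(\btheta^*)^n]_{j,j}\le(2n+1)^d$, and
$\btheta^*\in\Gamma_1$ by \eqref{eq:cp}.
\end{proof}

\subsection{The lower bound}

If the loops of a representation of $\bc\ge\bzero$ are used in proportion
to their weights, the walk stays within a bounded distance of a ray with
direction $\bc$. Once that ray is shifted far enough into the orthant, the
killing has no effect. This is the idea of the next lemma.

\begin{lemma}\label{le:lower}
Let $\bnu$ be a positive row vector on $\mathbb{S}_+$ with
$\bnu P_+\le\bnu$. If $\bx_k\in\mathbb{Z}_+^d$ and $\bx_k/k\to\bc$, then
\[
\liminf_{k\to\infty}\frac1k\log\nu_{(\bx_k,j)}\ge-\gamma(\bc).
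\]
\end{lemma}

\begin{proof}
Put $f(\bx)=\log\nu_{(\bx,j)}$. Since $\bnu P_+^n\le\bnu$, we have
\[
f(\bx')\ge f(\bx)+\log[P_+^n]_{(\bx,j),(\bx',j)},
\qquad\bx,\bx'\in\mathbb{Z}_+^d,\ n\ge0 .
\]
We use this in two ways. First, a walk started at $\bx\ge n\bone$ cannot
leave the orthant in $n$ steps, so for every loop $(n,\bv)$,
\begin{equation}\label{eq:step}
f(\bx+\bv)\ge f(\bx)+\log p_n(\bv)\qquad\text{if }\bx\ge n\bone .
\end{equation}
Second, for each $i$, choose paths of positive probability in
$\mathbb{S}_+$ from $(\bzero,j)$ to $(\be_i,j)$ and from $(\be_i,j)$ to
$(\bzero,j)$. Let $e^{-L}$ be the least of these $2d$ probabilities. The
translates of the paths by any $\bx\in\mathbb{Z}_+^d$ remain in
$\mathbb{S}_+$, so $|f(\bx+\be_i)-f(\bx)|\le L$. Hence
\begin{equation}\label{eq:lip}
|f(\bx)-f(\bx')|\le L\|\bx-\bx'\|_1,\qquad\bx,\bx'\in\mathbb{Z}_+^d .
\end{equation}

Now take any representation $\bc=\sum_rt_r\bv_r$, and put
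\[
N=\sum_r\lceil t_r\rceil n_r,\qquad
\bz_k=2N\bone+\sum_r\lfloor kt_r\rfloor\bv_r,\quad k\ge0 .
\]
Since $\sum_r\|\bv_r\|_\infty\le\sum_rn_r\le N$ and $\bc\ge\bzero$,
\begin{equation}\label{eq:tube}
N\bone\le k\bc+N\bone\le\bz_k\le k\bc+3N\bone .
\end{equation}
We pass from $\bz_k$ to $\bz_{k+1}$ by using the $r$-th loop
$\lfloor(k+1)t_r\rfloor-\lfloor kt_r\rfloor\le\lceil t_r\rceil$ times, for
each $r$ in turn. These loops have total length at most $N$. One of length
$n$ is thus preceded by at most $N-n$ steps from $\bz_k\ge N\bone$, and so
it starts at a point $\bx\ge n\bone$. Hence \eqref{eq:step} applies to
every loop used, and summing from $\bz_0$ to $\bz_k$ gives
\[
f(\bz_k)\ge f(\bz_0)+\sum_r\lfloor kt_r\rfloor\log p_{n_r}(\bv_r).
\]
By \eqref{eq:lip} and \eqref{eq:tube}, $f(\bx_k)-f(\bz_k)=o(k)$. Therefore
$\liminf_kf(\bx_k)/k\ge\sum_rt_r\log p_{n_r}(\bv_r)$. The supremum of the
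right hand side over all representations is $-\gamma(\bc)$.
\end{proof}

\section{Asymptotics of the occupation measures}\label{sec:main}

\subsection{Decay rate in every direction}

\begin{theorem}\label{th:rate}
Under Assumption \ref{as:irr}, let $\by\in\mathbb{S}_+$ and $j\in S_0$,
and let $\bx_k\in\mathbb{Z}_+^d$ satisfy
$\bx_k/k\to\bc\in\mathbb{R}_+^d$. Then
\[
\lim_{k\to\infty}\frac1k\log\tilde q_{\by,(\bx_k,j)}
=-\max_{\btheta\in\Gamma_1}\langle\bc,\btheta\rangle .
\]
If $\Gamma\ne\emptyset$, the limit also equals
$-\sup_{\btheta\in\Gamma}\langle\bc,\btheta\rangle$.
\end{theorem}

\begin{proof}
The vector $\bnu=(\tilde q_{\by,\by'};\by'\in\mathbb{S}_+)$ is positive by
\eqref{eq:finite}, and $\bnu P_+\le\bnu$ by its definition. Take
$\btheta^*$ from Lemma \ref{le:dual}. By Lemmas \ref{le:lower} and
\ref{le:upper}, for every $\btheta\in\Gamma_1$,
\[
-\langle\bc,\btheta^*\rangle
\le\liminf_{k\to\infty}\frac1k\log\tilde q_{\by,(\bx_k,j)}
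\le\limsup_{k\to\infty}\frac1k\log\tilde q_{\by,(\bx_k,j)}
\le-\langle\bc,\btheta\rangle .
\]
So $\btheta^*$ maximizes $\langle\bc,\cdot\,\rangle$ on $\Gamma_1$, and
the choice $\btheta=\btheta^*$ gives the limit. The last assertion follows
from Proposition \ref{pr:Gamma}.
\end{proof}

When $\Gamma\neq\emptyset$, the choice $\bx_k=k\bc+\bl$ gives
\eqref{eq:ozawa} for all $\bc,\bx,\bl\in\mathbb{Z}_+^d$.

\subsection{Convergence domains}

We pass from decay rates to domains by a separating hyperplane, as in
\cite{Ozawa21}. Since Theorem \ref{th:rate} allows real directions, the
normal vector needs no rational approximation.

\begin{theorem}\label{th:domain}
Under Assumption \ref{as:irr}, $\calD_{\bx}=\calD_1$ for all
$\bx\in\mathbb{Z}_+^d$. If $\Gamma\ne\emptyset$, this set equals $\calD$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:Gamma}, $\calD_1=\Gamma_1-(0,\infty)^d$ is
nonempty, open and convex, and it equals $\calD$ if $\Gamma\ne\emptyset$.
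If $\btheta<\btheta'\in\Gamma_1$, then Lemma \ref{le:upper} bounds each
entry of $\Phi_{\bx}(\btheta)$ by a multiple of
$\sum_{\bx'\in\mathbb{Z}_+^d}e^{\langle\bx',\btheta-\btheta'\rangle}<\infty$.
Hence $\calD_1\subset\calD_{\bx}$.

Let $\btheta\notin\calD_1$. By separation, there is a $\bc\ne\bzero$ such
that $\langle\bc,\btheta'\rangle\le\langle\bc,\btheta\rangle$ for all
$\btheta'$ in the closure of $\calD_1$, which contains $\Gamma_1$. We have
$\bc\ge\bzero$, because any coordinate of $\btheta'\in\calD_1$ can be
decreased arbitrarily. Let $\bx_k=\lfloor k\bc\rfloor$, coordinatewise. By
Theorem \ref{th:rate}, for every $\varepsilon>0$,
\[
\lim_{k\to\infty}\frac1k\log\Bigl(
e^{\langle\bx_k,\btheta+\varepsilon\bone\rangle}\,
\tilde q_{(\bx,j),(\bx_k,j)}\Bigr)
\ge\varepsilon\langle\bc,\bone\rangle>0 .
\]
So the series $[\Phi_{\bx}(\btheta+\varepsilon\bone)]_{j,j}$ has unbounded
terms for every $\varepsilon>0$, and $\btheta\notin\calD_{\bx}$.
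\end{proof}

\subsection{A walk for which $\Gamma$ is empty: an example}

This example is not needed for the proofs. It shows that the proviso
$\Gamma\ne\emptyset$ does not follow from the assumptions listed in
\cite{Ozawa21}.

Let $d=1$ and $S_0=\{1,2,\dots\}$. Let $\xi$ and $\eta$ be independent,
each taking the values $-1,0,1$ with probabilities
$\frac12,\frac14,\frac14$. From $(x,j)$, the walk stays put with
probability $1-1/j$, and otherwise it goes to
$(x+\xi,\max\{j+\eta,1\})$. Then
\[
A_*(\theta)=I-\Delta+\varphi(\theta)\Delta K,\qquad
\varphi(\theta)=\tfrac12e^{-\theta}+\tfrac14+\tfrac14e^{\theta},
\]
where $\Delta$ is diagonal with entries $1/j$, and $K$ is the transition
matrix of the recurrent chain $j\mapsto\max\{j+\eta,1\}$. The matrix $P_+$
is irreducible. The matrix $A_*(0)$ is tridiagonal, and detailed balance
gives its stationary distribution $\pi_j=j2^{-j-1}$. The mean drift is
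therefore $-\frac14\sum_j\pi_j/j=-\frac18$, and all three assumptions
hold.

However, $[A_*(\theta)^n]_{j,j}\ge(1-1/j)^n$ for all $j$, $n$ and
$\theta$. By \eqref{eq:cp}, $\cp(A_*(\theta))\le1$ for every $\theta$, so
$\Gamma=\calD=\emptyset$.

To find $\Gamma_1$, note that $A_*(\theta)$ is substochastic when
$\varphi(\theta)\le1$. Conversely, let $\theta\in\Gamma_1$ and take $\bu$
from Lemma \ref{le:subinv}(i). Then
$\varphi(\theta)\,\bu\Delta K\le\bu\Delta$, so
$\varphi(\theta)^n[K^n]_{1,1}\le1$ for all $n$, and the recurrence of $K$
forces $\varphi(\theta)\le1$. Thus
$\Gamma_1=\{\theta;\varphi(\theta)\le1\}=[0,\log2]$. Theorems
\ref{th:rate} and \ref{th:domain} give
$k^{-1}\log\tilde q_{\by,(k,j)}\to-\log2$ and $\calD_x=(-\infty,\log2)$.

\section{Concluding remark}\label{sec:concluding}

Lemma \ref{le:lower} holds for every positive subinvariant vector, so it
applies directly to stationary distributions. Take an irreducible,
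positive recurrent QBD process on $\mathbb{S}_+$ whose transitions from
the states with $\bx\ge\bone$ are those of an MMRW satisfying Assumption
\ref{as:irr}. Let $(\pi_{\by})$ be its stationary distribution. The
balance equations show that $\nu_{(\bx,j)}=\pi_{(\bx+\bone,j)}$ satisfies
$\bnu P_+\le\bnu$. By Lemmas \ref{le:dual} and \ref{le:lower},
\[
\liminf_{k\to\infty}\frac1k\log\pi_{(\bx_k,j)}
\ge-\max_{\btheta\in\Gamma_1}\langle\bc,\btheta\rangle
\]
whenever $\bx_k\ge\bone$ and $\bx_k/k\to\bc$. Off the boundary faces, this
recovers the lower bound in Sect.\ 6 of \cite{Ozawa21} without passing
through the occupation measures.

\end{document}
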